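\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ls}{\Lambda^s}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

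\title{n/p-harmonic maps beyond the critical dimension:\\ the range of $\eps$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study stationary critical points of
\[
\mathcal E_{s,p}(u)=\int_{\R^n}|(-\Delta)^{s/2}u|^p ,\qquad sp<n,
\]
among maps into an arbitrary closed manifold. Let $sp\notin\N$ and let $m$ be the least integer above $sp$. We identify a constant $\nu$, defined through second order Riesz transforms, which decides whether small energy implies regularity. If $sp\,\nu<m$, then $\eps$-regularity holds and the singular set has dimension strictly less than $n-sp$. This covers all $p$ when $n-1<sp<n$, and the proof uses no monotonicity formula. If $sp\,\nu>m$ and $s>1$, then $\eps$-regularity fails for a suitable target, even for smooth solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

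Da Lio and Schikorra \cite{DS14} considered the nonlocal and degenerate energy
\[
\mathcal E_{s,p}(u)=\int_{\R^n}|\Ls u|^p,\qquad \Ls=(-\Delta)^{s/2},\quad s>0,\quad 1<p<\infty,
\]
for maps constrained to a closed manifold $\cN\subset\R^L$ on an open set $D\subset\R^n$. Building on \cite{DR11}, they proved that critical points are H\"older continuous if $sp=n$ and $\cN$ is a sphere. In \cite{DS17} they treated general targets for $p\le2$. This paper concerns the supercritical case $sp<n$.

For the Dirichlet energy in dimension $n\ge3$, weak solutions can be discontinuous everywhere \cite{Riv95}. Stationary solutions, which are also critical under variations of the domain, are regular wherever their scaled energy is small. This is the theorem of Evans \cite{Eva91} and Bethuel \cite{Bet93}. It has counterparts for $p$-harmonic maps into homogeneous spaces \cite{TW95}, for biharmonic maps \cite{CWY99,Wan04}, and for fractional harmonic maps with $p=2$ and $s<1$ \cite{MS15,MPS21}. Each of these proofs relies on a monotonicity formula, which carries smallness from one scale to all smaller ones. The lack of such a formula is the recognized obstacle for other nonlocal energies; see the introductions of \cite{Sch15,KNS26}. For minimizers of the Gagliardo energy there is a result of Vincent \cite{Vin25}. We know of no partial regularity theorem for stationary points of $\mathcal E_{s,p}$ with $p\ne2$.

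We show that such a theorem is true for some exponents and that the underlying estimate is false for others. Let $sp<n$ and
\[
m:=\lfloor sp\rfloor+1\le n .
\]
Let $I_s=\Lambda^{-s}$ be the Riesz potential. We denote by $\cH$ the class of bounded maps $u=c+I_sf:\R^n\to\R^L$ with $\int_{B_R}|f|^p=O(R^{n-m})$ as $R\to\infty$. It contains all bounded maps of finite energy. For $u\in\cH$ we always write
\[
f=\Ls u,\qquad W=|f|^{p-2}f,\qquad \mu=|f|^p\,dx .
\]
Let $\cN\subset\R^L$ be a smooth closed submanifold and $\Pi(z)$ the orthogonal projection onto $T_z\cN$. A map $u\in\cH$ with $u\in\cN$ a.e.\ in $D$ is \emph{stationary} in $D$ if
\begin{align}
\int W\cdot\Ls(\Pi(u)\varphi)&=0&&\text{for all }\varphi\in C_c^\infty(D,\R^L),\label{eq:outer}\\
\int |f|^p\dv X-p\,W\cdot C_Xf&=0&&\text{for all }X\in C_c^\infty(D,\R^n),\label{eq:inner}
\end{align}
where $C_Xf:=\Ls(X\cdot\nabla I_sf)-X\cdot\nabla f$. These equations come from variations in the target and in the domain, cf.\ Remark \ref{rem:inner}. We measure the energy at scale $r$, including its tail, by
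\begin{equation}\label{eq:Theta}
\Theta(x,r):=\sup_{R\ge r}\Big(\frac rR\Big)^{\sigma}R^{sp-n}\mu(B_R(x)),\qquad \sigma:=\frac{sp-\lfloor sp\rfloor}{2}.
\end{equation}
Let $R_{ij}$ be the Fourier multiplier with symbol $\xi_i\xi_j/|\xi|^2$. The decisive constant is
\begin{equation}\label{eq:nu}
\nu:=\sup\Big\{\int_{\R^n}|h|^{p-2}h\cdot\sum_{i=1}^mR_{ii}h\ :\ h\in L^p(\R^n,\R^k),\ \|h\|_p=1,\ k\in\N\Big\}.
\end{equation}

\begin{theorem}\label{th:main}
Assume $sp\notin\N$ and $sp\,\nu<m$, and let $\cN$ be any smooth closed manifold. There are $\eps_0,\gamma,\delta_0,C>0$, depending only on $n,s,p,\cN$, such that every map $u$ which is stationary in $D$ has the following properties.
\begin{itemize}
\item[(i)] If $B_{10r}(x)\subset D$ and $\Theta(x,r)\le\eps_0$, then $r^\gamma[u]_{C^{0,\gamma}(B_r(x))}\le C\,\Theta(x,r)^{1/p}$.
\item[(ii)] $u$ is locally H\"older continuous in $D\setminus\Sigma$, where $\Sigma$ is relatively closed and $\dim_H\Sigma\le n-sp-\delta_0$.
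\end{itemize}
\end{theorem}

\begin{theorem}\label{th:counter}
Assume $s>1$ and $sp\,\nu>m$. There are a closed manifold $\cN$, diffeomorphic to a sphere, and a smooth nonconstant stationary map $u:\R^n\to\cN$ which is periodic in $n-m$ variables and has finite energy per period. The stationary maps $u(\cdot/\rho)$ satisfy $\Theta(0,1)\le C\rho^{m-sp}\to0$ as $\rho\to0$, but they are not equicontinuous at the origin. Hence {\rm(i)} fails.
\end{theorem}

In the range of Theorem \ref{th:counter}, smallness of the energy does not pass to smaller scales, so no monotonicity formula of the usual kind can exist. Clearly $\nu=1$ if $m=n$ or $p=2$. By Proposition \ref{pr:nu}, $\nu>1$ in all other cases. The bounds given there yield the following.

\begin{corollary}
Let $sp\notin\N$. The conclusions of Theorem \ref{th:main} hold if $n-1<sp<n$, and they hold in every dimension $n>sp$ if $sp\max\{p,p'\}<2m$. If $s>1$ and $p\ge6$, then {\rm(i)} holds for all closed targets if and only if $sp>n-1$.
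\end{corollary}

For $s>1$ and $sp\notin\N$, only the borderline case $sp\,\nu=m$ is left undecided. We prove no positive result for integer $sp$ and no negative result for $s\le1$. Also, Theorem \ref{th:counter} disproves the estimate (i); it does not produce a large singular set.

The substitute for monotonicity in the proof of Theorem \ref{th:main} is that $\Theta(x,r)$ decays on average, if the point $x$ is distributed according to the energy. This needs neither smallness nor the constraint.

\begin{theorem}\label{th:average}
Assume $sp\notin\N$ and $sp\,\nu<m$. There are $t,C>0$, depending only on $n,s,p,L$, such that if $u\in\cH$ satisfies \eqref{eq:inner} in $B_4$ and $\Theta(0,1)\le1$, then
\[
\int_{B_3}\Theta(x,r)^t\,d\mu(x)\le C\,r^{t\sigma/2}\qquad\text{for all }r\in(0,1].
\]
\end{theorem}

We outline the arguments. Up to a compact term, \eqref{eq:inner} says that the stress tensor
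\begin{equation}\label{eq:T}
T_{ij}:=|f|^p\delta_{ij}-sp\,W\cdot R_{ij}f
\end{equation}
is divergence free. If $sp\,\nu<m$, then any concentration of $T$ has rank at least $n-m+1$. Limits of energy measures therefore have dimension at least $n-m+1>n-sp$. This link between rank and dimension is taken from \cite{Arr20,ADHR19}. A stopping time argument turns it into the uniform estimate of Theorem \ref{th:average}, in the spirit of local entropy averages \cite{HS12} and of the martingale approach in \cite{ASW18}. It follows that most of the energy sits at points where $u$ already behaves like a H\"older continuous map. There we estimate the normal and the tangential part of $\Ls u$ separately, as in \cite{DS14}. No gauge or conservation law is needed. For $p$-harmonic maps, where monotonicity is available, non-integer exponents are known to exclude concentration \cite{TW95,NVV19}.

If $sp\,\nu>m$, then a fine array of small bumps can carry a pure tension along a tube, and also every stress close to it. Producing a stress by oscillations is an idea familiar from convex integration \cite{Nas54}. For $s>1$, the high frequency errors can be absorbed by a smooth background map, and Schauder's theorem gives an exact solution. The target is then built around its image.

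\medskip\noindent\emph{Notation.} We write $A\lesssim B$ for $A\le CB$, $\jp x=(1+|x|^2)^{1/2}$, $p'=p/(p-1)$ and $\|h\|_{H^{s,p}}=\|h\|_p+\|\Ls h\|_p$. With $\beta:=n-sp+\sigma$ we set
\[
M_r(x):=\sup_{R\ge r}R^{-\beta}\mu(B_R(x)),\qquad\text{so that}\qquad\Theta(x,r)=r^\sigma M_r(x).
\]
These quantities change by a bounded factor if $x$ is moved by $O(r)$ or $r$ is doubled. If $sp\notin\N$, then
\begin{equation}\label{eq:exponents}
n-sp<\beta<n-m+1,\qquad 0<\sigma/p<\min\{s,1\}.
\end{equation}
We call $\rho$ a \emph{record radius} at $x$ if $\rho^{-\beta}\mu(B_\rho(x))\ge\frac12M_\rho(x)$. If $M_r(x)\to\infty$ as $r\to0$, there are arbitrarily small record radii at $x$.

\section{Proof of Theorem \ref{th:main}}

We use Theorem \ref{th:average}, proved in Appendix \ref{s:average}, and the following pointwise chain rule, proved in Appendix \ref{s:lower}. Fix $q\in(1,p)$ and put
\[
\cM_qF(x):=\sup_{r>0}\Big(\fint_{B_r(x)}|F|^q\Big)^{1/q},\qquad U^\#(x):=\sup_{r>0}\,\inf_c\Big(\fint_{B_r(x)}|U-c|^q\Big)^{1/q}.
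\]

\begin{lemma}\label{la:chain}
Let $U$ be a bounded map which differs from a constant by an element of $H^{s,p}$, and let $G$ be smooth. Then, with $C$ depending on $n,s,q,G$ and $\|U\|_\infty$,
\[
|\Ls G(U)-DG(U)\Ls U|\le C\,(U^\#)^{1/q'}\,\cM_q(\Ls U)\qquad\text{a.e.\ in }\R^n .
\]
\end{lemma}

If $\Theta(0,1)=\eps^p$, then H\"older's inequality gives
\begin{equation}\label{eq:tails}
\fint_{B_R}|f|\lesssim\eps R^{-s+\sigma/p},\qquad\fint_{B_R}|W|\lesssim\eps^{p-1}\qquad\text{for }R\ge1 .
\end{equation}

\begin{lemma}\label{la:loc}
Let $u\in\cH$ and $\eta\in C_c^\infty(B_5)$. There is $c\in\R^L$ with $\|\eta(u-c)\|_{H^{s,p}}\le C_\eta\Theta(0,1)^{1/p}$. In particular, for every ball,
\begin{equation}\label{eq:poincare}
\inf_c\fint_{B_r(x)}|u-c|^p\lesssim\Theta(x,r).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta(0,1)=\eps^p$ and write $u=I_s(f1_{B_6})+h$. The high frequency part of the first term is $O(\eps)$ in $H^{s,p}$. By the Sobolev and Bernstein inequalities, its low frequency part is $O(\eps)$ in every $C^k$. On $B_5$ we have $|\nabla^kh|\lesssim\int_{|y|>6}|y|^{s-n-1}|f|\lesssim\eps$ for $k\ge1$, by \eqref{eq:tails} and \eqref{eq:exponents}. Take $c=h(0)$. Estimate \eqref{eq:poincare} follows by scaling.
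\end{proof}

The main step is the following decay estimate.

\begin{proposition}\label{pr:decay}
There is $\gamma_1>0$ such that if $u$ is stationary in $B_5$ and $\Theta(0,1)=\eps^p\in(0,1]$, then
\[
\mu(B_\rho)\lesssim(\rho^n+\eps^{\gamma_1})\,\eps^p\qquad\text{for all }\rho\in(0,1].
\]
\end{proposition}

We first localize. Fix $\eta\in C_c^\infty(B_5,[0,1])$ with $\eta=1$ on $B_4$. The constant in Lemma \ref{la:loc} has distance $O(\eps)$ from $\cN$, so we may replace it by some $\bar u\in\cN$. Put $U:=\bar u+\eta(u-\bar u)$ and $F:=\Ls U$. By \eqref{eq:poincare}, $\fint_{B_R}|u-\bar u|\lesssim\eps R^{\sigma/p}$ for $R\ge1$. Since $u-U$ vanishes on $B_4$ and $\sigma/p<s$, we obtain
\begin{equation}\label{eq:U}
\|U\|_\infty\lesssim1,\qquad\|U-\bar u\|_{H^{s,p}}\lesssim\eps,\qquad|F-f|\lesssim\eps\quad\text{on }B_3 .
\end{equation}

\subsection*{The good set}
Let
\[
E:=\{x\in B_3:\ \Theta(x,r)\le\eps^{p/2}r^{\sigma/4}\text{ for all }r=2^{-k},\ k\ge0\}.
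\]
We apply Theorem \ref{th:average} to $u/\eps$, use Chebyshev's inequality and sum over $k$. This gives
\begin{equation}\label{eq:bad}
\mu(B_3\setminus E)\lesssim\eps^{p+tp/2}.
\end{equation}
Fix $\eta_1\in C_c^\infty(B_2)$ with $\eta_1=1$ on $B_{3/2}$, and define
\[
\psi:=f\,1_{E\cap B_\rho},\qquad\varphi:=\eta_1I_s\psi .
\]
By the definition of $E$, every ball of radius $r$ satisfies $\int_{B_r(y)}|\psi|^p\lesssim\eps^{p/2}r^{n-sp+\sigma/4}$. Summing over dyadic annuli yields the first of the estimates
\begin{equation}\label{eq:phi}
\|\varphi\|_\infty\lesssim\eps^{1/2},\qquad\|\varphi\|_1\lesssim\|\psi\|_1,\qquad|\Ls\varphi-\psi|\lesssim\|\psi\|_1\jp x^{-n-s}.
\end{equation}
The second is immediate, and it implies the third outside $B_3$. Inside $B_3$ the third holds because $(1-\eta_1)I_s\psi$ is $O(\|\psi\|_1)$ in every $C^k(\R^n)$.

We shall apply Lemma \ref{la:chain} to $\tilde U:=(U,\varphi)$. Let $e:=(\tilde U^\#)^{1/q'}\cM_q(\Ls\tilde U)$. We have $\|\Ls\tilde U\|_p\lesssim\eps$ and $\tilde U^\#\lesssim1$ everywhere. On $E$ we have $\tilde U^\#\lesssim\eps^{1/2}$, by \eqref{eq:poincare}, \eqref{eq:U} and \eqref{eq:phi}. H\"older's inequality, the maximal theorem and \eqref{eq:bad} give
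\begin{equation}\label{eq:e}
\int_{B_3}|W|\,e\lesssim\eps^{p+1/(2q')}+\eps\,\mu(B_3\setminus E)^{1/p'}\lesssim\eps^{p+\gamma_1},\qquad\gamma_1:=\min\Big\{\frac1{2q'},\frac{tp}{2p'}\Big\}.
\end{equation}

\subsection*{The normal part}
Choose a smooth $G:\R^L\to\R^L$ with $G=0$ and $DG=I-\Pi$ on $\cN$. Then $G(U)$ is supported in $B_5\setminus B_4$, and $\|G(U)\|_1\lesssim\eps$. Hence $|\Ls G(U)|\lesssim\eps$ on $B_3$. Lemma \ref{la:chain} and \eqref{eq:U} show that $|(I-\Pi(u))f|\lesssim\eps+e$ on $B_3$. Therefore
\begin{equation}\label{eq:normal}
\Big|\int W\cdot(I-\Pi(u))\psi\Big|\lesssim\eps\int_{B_\rho}|f|^{p-1}+\eps^{p+\gamma_1}.
\end{equation}

\subsection*{The tangential part}
Extend $\Pi$ smoothly to $\R^L$. The function $\varphi$ is admissible in \eqref{eq:outer}: if $\varphi_k$ are its mollifications, then $\Pi(u)\varphi_k=\Pi(U)\varphi_k$ is bounded in $H^{s,p}$ by Lemma \ref{la:chain}, and it converges weakly to $\Pi(u)\varphi$. Now apply Lemma \ref{la:chain} with $G(z,y)=\Pi(z)y$. By \eqref{eq:phi},
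\[
|\Ls(\Pi(u)\varphi)-\Pi(u)\psi|\lesssim\|\psi\|_1+\eps^{1/2}|F|+e\qquad\text{on }B_3 .
\]
Outside $B_3$ we have $|\Ls(\Pi(u)\varphi)|\lesssim\|\psi\|_1|x|^{-n-s}$. So \eqref{eq:outer}, \eqref{eq:tails} and \eqref{eq:e} imply
\begin{equation}\label{eq:tangential}
\Big|\int W\cdot\Pi(u)\psi\Big|\lesssim\eps^{p-1}\int_{B_\rho}|f|+\eps^{p+\gamma_1}.
\end{equation}

\subsection*{Combining the two parts}
We have $\mu(B_\rho)\le\mu(B_3\setminus E)+\int W\cdot\psi$. By \eqref{eq:bad}, \eqref{eq:normal} and \eqref{eq:tangential},
\[
\mu(B_\rho)\lesssim\eps^{p+\gamma_1}+\int_{B_\rho}\big(\eps|f|^{p-1}+\eps^{p-1}|f|\big).
\]
Young's inequality proves Proposition \ref{pr:decay}.

Since $\beta<n$, the proposition gives $\Theta(0,\theta)\le C\theta^\sigma(1+\theta^{-\beta}\eps^{\gamma_1})\,\Theta(0,1)$. If we choose first $\theta$ and then $\eps$ small, the right-hand side is at most $\theta^{\sigma/2}\Theta(0,1)$. Under the hypotheses of (i), this can be iterated at every $y\in B_{2r}(x)$. We get $\Theta(y,\rho)\lesssim(\rho/r)^{\sigma/2}\Theta(x,r)$ for $\rho\le r$. Now \eqref{eq:poincare} and Campanato's theorem prove (i), with $\gamma=\sigma/(2p)$.

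\subsection*{The singular set}
Let $\Sigma$ be the set of points of $D$ which have no neighbourhood where $u$ is of class $C^{0,\gamma}$. If $x\in\Sigma$, then $\Theta(x,r)>\eps_0$ for all small $r$, so $M_r(x)\to\infty$. Using record radii, we find infinitely many $k$ with
\begin{equation}\label{eq:heavy}
\mu(B_{2^{-k}}(x))\ge c\,2^{-k(n-sp)},
\end{equation}
where $c>0$ is fixed. Let $K\subset D$ be compact. Choose a maximal disjoint family of balls $B_{2^{-k}}(x)$ with $x\in K$ satisfying \eqref{eq:heavy}, and let $N_k$ be their number. On these balls $\Theta(\cdot,2^{-k})\gtrsim1$. Theorem \ref{th:average}, rescaled and applied to finitely many balls covering $K$, gives
\[
N_k2^{-k(n-sp)}\le C_{u,K}\,2^{-kt\sigma/2}
\]
for large $k$. For every $k_0$, the doubled balls with $k\ge k_0$ cover $\Sigma\cap K$. This proves (ii) with $\delta_0=\min\{t\sigma/2,n-sp\}$.\qed

\section{Proof of Theorem \ref{th:counter}}\label{s:counter}

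In this section $s>1$ and $sp\,\nu>m$; in particular $m<n$. We work on the cylinder
\[
\X:=\R^m\times(\R/2\pi\Z)^{n-m}\ni x=(x',x''),\qquad\Omega:=\{x\in\X:|x'|<1\},
\]
and regard functions on $\X$ as periodic functions on $\R^n$. For a Littlewood--Paley decomposition $h=\sum_{j\ge0}h_j$ put
\[
\|h\|_{(a)}:=\sup_j2^{ja}\|h_j\|_\infty,\qquad[h]_a:=\|h\|_{(a)}+\|h_0\|_{L^p(\X)} .
\]
The first is the norm of the H\"older--Zygmund space $\cC^a$. Multiplication is continuous from $\cC^a\times\cC^b$ to $\cC^a$ if $a<0<a+b$; see \cite[Chapter 2]{BCD11}. The kernel of $I_s$ on $\X$ is obtained by periodization. It is $O(|x'|^{s-m})$ at infinity, as are its derivatives, and so it lies in $L^{p'}$ there because $sp<m$. The kernel of $R_{ij}$ is $O(|x'|^{-m})$. Consequently
\begin{equation}\label{eq:mult}
\|I_sh\|_{(a+s)}+\|R_{ij}h\|_{(a)}\lesssim[h]_a .
\end{equation}
We fix the exponents $\delta:=\frac12\min\{1,s-1\}$ and $\alpha:=\delta/2$.

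\subsection*{The force}
Our unknown is $\Phi=\Ls W$. Let $\frac12<a<1$, let $\Phi\in\cC^{a-s}$ be supported in $\overline\Omega$, and set
\[
W:=I_s\Phi,\qquad f:=|W|^{p'-2}W,\qquad u:=I_sf .
\]
We only consider $\Phi$ for which $|W|\ge c\jp{x'}^{s-m}$ with some $c>0$. Then $W\in\cC^a$, $f\in\cC^a\cap L^p(\X)$ and $u\in\cC^{a+s}$, and $u\to0$ as $|x'|\to\infty$. The \emph{force}
\[
\cF(\Phi):=(\Phi\cdot\partial_ju)_{j=1}^n\in\cC^{a-s}
\]
is well defined, is supported in $\overline\Omega$, and depends continuously on $\Phi$. We want to solve $\cF(\Phi)=0$.

The force annihilates every Killing field $X$ of $\X$. Indeed, $\int_\X|I_s\Phi|^{p'}$ is invariant under isometries, and differentiating along $X$ gives $\int u\cdot(X\cdot\nabla)\Phi=0$. Moreover, since $W\cdot\partial_jf=\frac1p\partial_j|f|^p$,
\begin{equation}\label{eq:FB}
\cF(\Phi)=\cB(W,f)+\tfrac1p\dv T,\qquad\cB_j(W,f):=\Ls W\cdot\partial_jI_sf-W\cdot\partial_jf+s\sum_i\partial_i(W\cdot R_{ij}f),
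\end{equation}
with $T$ as in \eqref{eq:T}. Both statements are clear for smooth $\Phi$ and follow in general by approximation. The next estimate is proved in Appendix \ref{s:lower}.

\begin{lemma}\label{la:B}
For $0<a<1$ we have $\|\cB(W,f)\|_{(a-s)}\lesssim\|W\|_{(a)}[f]_{-\delta}+\|W\|_\infty[f]_{a-2\delta}$.
\end{lemma}

For $a\le\delta$ the second term is dominated by the first. We also note that $\|\dv T\|_{(a-s)}\lesssim\|T\|_{(a-2\delta)}$.

\subsection*{The background map}
Let $v\in C^1(\X)$ tend to $0$ at infinity. We call $v$ \emph{embedded near $\Omega$} if, for every $x$ with $|x'|\le2$, the differential $Dv(x)$ is injective, $v(x)\ne0$, and $v(x)\ne v(y)$ for all $y\in\X\setminus\{x\}$. This property is open in the uniform $C^1$ norm. It is preserved if components are added or multiplied by nonzero constants.

Let $\phi=\phi(x')\in C_c^\infty(\Omega)$ be nonnegative, radial, nonincreasing and not identically zero. For $\kappa>0$ put
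\[
\Phi^0:=\big(\phi,\ \kappa\nabla_{x'}\phi,\ \kappa\phi e^{ix_{m+1}},\dots,\kappa\phi e^{ix_n}\big),
\]
and let $W^0,f^0,v^0$ be the associated maps. The first component $w=I_s\phi$ of $W^0$ is comparable to $\jp{x'}^{s-m}$, and the others are $O(\kappa w)$. Divide all components of $v^0$ except the first by $\kappa$. As $\kappa\to0$, the resulting map converges in $C^1$ to
\[
\big(V,\ (p-1)\nabla_{x'}V,\ V_1e^{ix_{m+1}},\dots,V_1e^{ix_n}\big),\qquad V:=I_s(w^{p'-1}).
\]
Here $V_1=V_1(x')>0$, because $(1-\Delta_{x'})^{-s/2}$ has a positive kernel. The function $V$ is positive and radial, with $V'(r)<0$ for $r>0$ and $V''(0)<0$. To see this, write the Riesz kernel as a superposition of Gaussians, and $w^{p'-1}$ as a superposition of indicators of centred balls. So the limit is embedded near $\Omega$. We fix $\kappa$ so small that $v^0$ is embedded near $\Omega$ as well.

Near $\overline\Omega$ let $A:=Dv^0\,((Dv^0)^TDv^0)^{-1}$, so that $(Ag)\cdot\partial_jv^0=g_j$. Translations in $x_n$ act on $\Phi^0,W^0,v^0$ and $A$ by rotating the last complex component.

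From now on $\|\cdot\|:=\|\cdot\|_{(\alpha-s)}$, and $C_0$ denotes constants which depend only on $n,s,p$ and $\Phi^0$. Let $Y$ be the space of $\R^n$-valued $g\in\cC^{3/4-s}$ which are supported in $\overline\Omega$ and annihilate the Killing fields of $\X$. Let $\cU:=\{g\in Y:\|g\|\le r\}$. We fix $r>0$ so small that the finitely many quantities $C_0r$ below are as small as required. For $g\in\cU$ put
\[
\Phi^g:=\Phi^0+Ag,\qquad\omega:=I_s(Ag),\qquad W^g:=W^0+\omega,
\]
and define $f^g$ and $T^g$ accordingly. Then
\begin{equation}\label{eq:small}
\|\omega\|_{(\alpha)}\le C_0r,\qquad|\omega|\le C_0r|W^0|\le\tfrac12|W^0|,\qquad[f^g-f^0]_\alpha\le C_0r .
\end{equation}
Let $\cU_k$ be the set of $g\in\cU$ which are invariant under the shift $x_n\mapsto x_n+\pi/k$. For such $g$, the function $|W^g|$ and the force $\cF(\Phi^g)$ are invariant too.

\begin{proposition}\label{pr:stress}
There are finitely many symmetric matrix fields $S_i\in C_c^\infty(\Omega)$, independent of $x_n$, and functions $\lambda_i:\cU\to[0,1]$, continuous in the norm of $\cC^{2/3-s}$, such that $S^g:=\sum_i\lambda_i(g)S_i$ satisfies
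\[
\big\|\cF(\Phi^g)-g+\tfrac1p\dv S^g\big\|\le r/2\qquad\text{for all large $k$ and all }g\in\cU_k .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:FB},
\[
\cF(\Phi^g)-g=\cB(\omega,f^g-f^0)+\big(\cB(\omega,f^0)-g\big)+\cB(W^0,f^g)+\tfrac1p\dv T^g .
\]
The first term has norm at most $C_0r^2$, by Lemma \ref{la:B} and \eqref{eq:small}. Since $\Ls\omega\cdot\partial_jv^0=g_j$, the second is a first order differential operator with smooth coefficients applied to $\omega$. So the last three terms are bounded in $\cC^{\delta-s}$. After multiplication by a cutoff function equal to $1$ near $\overline\Omega$, they range over a precompact subset of $\cC^{\alpha-s}$. Hence the set $\{\cF(\Phi^g)-g:g\in\cU\}\subset Y$ is covered by finitely many open balls of radius $C_0r^2\le r/8$, with centres $h_i\in Y$. A partition of unity gives $\lambda_i$ with $\sum_i\lambda_i=1$ and
\[
\Big\|\cF(\Phi^g)-g-\sum_i\lambda_i(g)h_i\Big\|\le r/8 .
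\]
By contracting in $x'$ and mollifying, we see that $Y\cap C_c^\infty(\Omega)$ is dense in $Y$ for $\|\cdot\|$. A distribution on $\Omega$ which annihilates $\dv S$ for all symmetric $S\in C_c^\infty(\Omega)$ is the restriction of a Killing field of $\X$. By the Hahn--Banach theorem there are thus symmetric $S_i\in C_c^\infty(\Omega)$ with $\|h_i+\frac1p\dv S_i\|\le r/8$. This gives the inequality with $r/4$ for all $g\in\cU$.

For $g\in\cU_k$ we average the expression inside the norm over the $2k$ shifts. This leaves $\cF(\Phi^g)-g$ unchanged. As $k\to\infty$, the averages of $S_i$ converge smoothly to the mean of $S_i$ over $x_n$. We replace $S_i$ by this mean.
\end{proof}

\subsection*{Creating the stress}
Let $P$ be the projection onto the first $m$ coordinates. For $\Psi\in L^{p'}(\R^n)$, let $\mathsf T(\Psi)$ be the integral over $\R^n$ of the tensor \eqref{eq:T} with $W=\Psi$ and $f=|\Psi|^{p'-2}\Psi$. By Proposition \ref{pr:cone}, there are finitely many $\Psi_j\in C_c^\infty(\R^n)$ and $c_j>0$ such that the matrices $\mathsf T_j=\mathsf T(\Psi_j)$ span the symmetric matrices and $P\sum_jc_j\mathsf T_j=0$. This is where $sp\,\nu>m$ enters.

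Choose linear functionals $\ell_j$ with $S=\sum_j\ell_j(S)\mathsf T_j$ for all symmetric $S$. Choose $\chi=\chi(x')\in C_c^\infty(\Omega)$ nonnegative and so large on the supports of the $S_i$ that $a_j:=c_j\chi+\ell_j(S^g)\ge0$ for all $g$. Then
\[
\tau:=\sum_ja_j\mathsf T_j\qquad\text{satisfies}\qquad\dv\tau=\dv S^g .
\]
Fix distinct points $z_j\in(0,1)^n$, and let $\eps>0$ be small. Divide $\X$ into the cells $Q=\frac\pi k(l+[0,1)^n)$, $l\in\Z^n$. On each cell put
\[
\tilde W(x):=(-1)^{l_n}\sum_ja_j(\pi l/k)^{1/p'}\eps^{-n/p'}\,\Psi_j\Big(\frac{kx/\pi-l-z_j}{\eps}\Big),\qquad\tilde f:=|\tilde W|^{p'-2}\tilde W .
\]
These functions are \emph{odd}, by which we mean that they change sign under the shift by $\pi/k$ in $x_n$. An odd function has spectrum in $\{|\xi|\ge k\}$. On odd functions we may therefore cut off the symbols of $\Ls$, $I_s$ and $R_{ij}$ smoothly, so that they vanish for $|\xi|\le k/2$. The resulting kernels decay rapidly beyond distance $1/k$.

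Let $\chi_1=\chi_1(x')\in C_c^\infty(\Omega)$ be equal to $1$ near $\supp\chi$, and define
\[
\Phi:=(\Phi^g,\ \chi_1\Ls\tilde W),\qquad W=I_s\Phi=:(W^g,Z),\qquad f=|W|^{p'-2}W=:(f',f'').
\]
For fixed $\eps$, the difference $Z-\tilde W$ and all its derivatives are $O(k^{-N}\jp{x'}^{-N})$ for every $N$. If $g\in\cU_k$, then $|W|$ is invariant under the shift, so $f''$ is odd. We write $o(1)$ for quantities which tend to $0$, uniformly in $g\in\cU_k$, as first $k\to\infty$ and then $\eps\to0$.

\begin{proposition}\label{pr:material}
We have $[f'-f^g]_{-\alpha/2}=o(1)$ and $\|\cF(\Phi)-\cF(\Phi^g)-\frac1p\dv S^g\|=o(1)$.
\end{proposition}

\begin{proof}
We use the elementary inequality
\begin{equation}\label{eq:cells}
\|h\|_{(-b)}\lesssim\sup_Q\Big|\fint_Qh\Big|+k^{-b}\|h\|_\infty,\qquad0<b<1 .
\end{equation}
It holds because $\|h_j\|_\infty\lesssim\sup_Q|\fint_Qh|+\min\{1,2^j/k\}\|h\|_\infty$.

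Put $\|h\|_{p,k}:=\sup_Q(\fint_Q|h|^p)^{1/p}$. The norms $\|\tilde f\|_{p,k}$ and $\|\tilde W\|_{p',k}$ are bounded independently of $\eps$ and $k$. The bumps occupy a fraction $O(\eps^n)$ of each cell. On them,
\[
|f-(f^g,\tilde f)|\lesssim(1+|\tilde W|)^{(p'-2)_+},
\]
and off them this difference is $O(k^{-N}\jp{x'}^{-N})$. Since $p(p'-2)<p'$, it follows that
\begin{equation}\label{eq:decouple}
\|f-(f^g,\tilde f)\|_{p,k}+\|f'-f^g\|_{L^p(\X)}=o(1).
\end{equation}
As $\|f\|_\infty\le C_\eps$, the first claim follows from \eqref{eq:cells}.

Next, $\|Z\|_{(\alpha)}+[f'']_\alpha\le C_\eps k^\alpha$, and $[f'']_{-\delta}\le C_\eps k^{-\delta}$ because $f''$ is odd. By Lemma \ref{la:B},
\[
\|\cB(W,f)-\cB(W^g,f^g)\|\le\|\cB(W^g,f'-f^g)\|+\|\cB(Z,f'')\|=o(1).
\]
In view of \eqref{eq:FB}, it remains to show that $\|T-T^g-\tau\|_{(-\delta)}=o(1)$. With $R=(R_{ij})$ we write
\[
T-T^g-\tau=H-sp\,W^g\cdot R(f'-f^g),\qquad H:=(|f|^p-|f^g|^p)I-sp\,Z\cdot Rf''-\tau .
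\]
The last term of the first formula is $o(1)$ in $\cC^{-\alpha/2}$, by \eqref{eq:mult} and because $W^g$ is bounded in $\cC^\alpha$. Also $\|H\|_\infty\le C_\eps k^\alpha$. By \eqref{eq:cells}, it suffices to show that the cell averages of $H$ are $o(1)$.

The operator $R$ with cut off symbol is bounded for $\|\cdot\|_{p,k}$, uniformly in $k$. Since $f^g$ is bounded and the bumps have small volume, \eqref{eq:decouple} gives
\[
\fint_QH=\fint_Q\big(|\tilde f|^pI-sp\,\tilde W\cdot R\tilde f-\tau\big)+o(1).
\]
The cutoff changes the kernel of $R$ by $O(k^n)$, and different bumps have distance at least $c/k$. Hence the effect of the cutoff and the interactions of different bumps are bounded by $C\fint_Q|\tilde W|\,\sup_{Q'}\fint_{Q'}|\tilde f|\lesssim\eps^n$. By scaling, the interaction of the $j$-th bump of $Q$ with itself contributes exactly $a_j(\pi l/k)\mathsf T_j$. These contributions add up to $\fint_Q\tau+O(1/k)$.
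\end{proof}

\subsection*{The exact solution}
By Propositions \ref{pr:stress} and \ref{pr:material}, we can fix $\eps$ and $k$ such that, for all $g\in\cU_k$,
\begin{equation}\label{eq:selfmap}
\|g-\cF(\Phi)\|\le r,\qquad[f'-f^0]_{-\delta}\le C_0r .
\end{equation}
The force $\cF(\Phi)$ lies in $Y$ and is invariant under the shift. So $g\mapsto g-\cF(\Phi)$ maps $\cU_k$ into itself.

To obtain compactness, write $N_a:=\|g\|_{(a-s)}$ and $b:=\max\{\frac34-2\delta,\alpha\}<\frac34$. Constants $C'$ may now depend on $r,\eps,k$. We have $[f]_b+\|T\|_{(b)}\le C'(1+N_b)$; the bound is linear because $W$, $f$ and $Rf$ are bounded in $L^\infty$, uniformly on $\cU_k$. We apply Lemma \ref{la:B} with $a=\frac34$ to
\[
g-\cF(\Phi)=\big(g-\cB(\omega,f^0)\big)-\cB(\omega,f'-f^0)-\cB(W^0,f')-\cB(Z,f'')-\tfrac1p\dv T .
\]
Using \eqref{eq:selfmap}, and interpolating $N_b$ between $N_\alpha\le r$ and $N_{3/4}$, we find
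\[
\|g-\cF(\Phi)\|_{(3/4-s)}\le C_0rN_{3/4}+C'(1+N_b)\le\tfrac12N_{3/4}+C'' .
\]
The set $\{g\in\cU_k:N_{3/4}\le2C''\}$ is therefore invariant. It is convex and compact in $\cC^{2/3-s}$, and our map is continuous in that norm. Schauder's theorem gives a fixed point, that is, a solution of $\cF(\Phi)=0$.

Let $u=I_sf$ and $v=I_sf'$. By \eqref{eq:mult} and \eqref{eq:selfmap}, $\|v-v^0\|_{C^1}\le C_0r$. Thus $u$ is embedded near $\Omega$, and $(Dv)^TA$ is invertible near $\overline\Omega$. The equation $\cF(\Phi)=0$ can be written as
\[
g=-\big((Dv)^TA\big)^{-1}(Du)^T\big(\Phi^0,\ \chi_1\Ls\tilde W\big).
\]
If $g\in\cC^{a-s}$ with $a>\frac12$, the right-hand side lies in $\cC^{a+s-1}$. This is a gain of $2s-1$ derivatives. By iteration, $\Phi$, $W$ and $u$ are smooth.

\subsection*{The target}
Let $\R^d$ be the space in which $u$ takes its values, and let $\Gamma:=u(\X)\cup\{0\}$. This set is compact, and near $u(\overline\Omega)$ it is a smooth embedded $n$-manifold. Let $\pi_\Gamma$ be the nearest point projection onto it there. Multiplying $z-\pi_\Gamma(z)$ by a cutoff function, we obtain $G\in C_c^\infty(\R^d,\R^d)$ with $G=0$ on $\Gamma$ and $G(z)=z-\pi_\Gamma(z)$ near $u(\overline\Omega)$. Let $\Gamma_1\subset\R^d\times\R$ be a smooth closed convex hypersurface which contains a flat neighbourhood of $\Gamma\times\{0\}$. Define
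\[
\cN:=\big\{(z-G(z),\ G(z),\ y):\ (z,y)\in\Gamma_1\big\}\subset\R^{2d+1}.
\]
The first two entries add up to $z$, so $\cN$ is an embedded copy of $\Gamma_1$. The map $(u,0,0)$ takes its values in $\cN$.

For $x\in\overline\Omega$, the first entry of any vector tangent to $\cN$ at $(u(x),0,0)$ lies in the range of $Du(x)$. Since $\Phi\cdot\partial_ju=0$, and $\Phi=0$ outside $\overline\Omega$, the vector $(\Ls W,0,0)=(\Phi,0,0)$ is everywhere normal to $\cN$. This is \eqref{eq:outer}. For a smooth map, \eqref{eq:inner} reads $\int W\cdot\Ls(X\cdot\nabla u)=0$, which holds as well.

Finally, $f\in L^p(\X)$ gives $\mu(B_R)\le CR^{n-m}$ for $R\ge1$. So, for $\rho\le1\le R$, the energy of $u(\cdot/\rho)$ in $B_R$ is at most $C\rho^{m-sp}R^{n-m}$. Its oscillation on $B_\rho$ is a positive constant. This proves Theorem \ref{th:counter}.\qed

\appendix

\section{Decay on Average: Proof of Theorem \ref{th:average}}\label{s:average}

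In this section $sp\notin\N$ and $sp\,\nu<m$. Equation \eqref{eq:inner} is invariant under translations, dilations, and multiplication of $u$ by constants.

\subsection{The stress tensor}
We call a kernel, and the operator it defines, \emph{mild} if
\[
|K(x,y)|\le C\big(1+|x-y|^{\frac12-n}\big)\jp x^{-n-s}\jp y^{-n+(s-1)_+}.
\]
Mild operators are bounded on $L^p$ and locally compact. Suppose that $f_i\rightharpoonup f$ in $L^p_{loc}$ and $W_i\rightharpoonup W$ in $L^{p'}_{loc}$, and that $\int_{B_R}|f_i|^p+|W_i|^{p'}\le CR^\beta$ for $R\ge1$. Then for every mild $K$,
\begin{equation}\label{eq:mild}
\int W_i\cdot Kf_i\to\int W\cdot Kf,
\end{equation}
since the tails are uniformly small by \eqref{eq:tails} and \eqref{eq:exponents}.

\begin{lemma}\label{la:CX}
For $X\in C_c^\infty(\R^n,\R^n)$, the operator $K_X:=C_X-s\sum_{i,j}\partial_iX_j\,R_{ij}$ is mild. Thus \eqref{eq:inner} reads
\begin{equation}\label{eq:divT}
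\int T:\nabla X=p\int W\cdot K_Xf .
\end{equation}
\end{lemma}

\begin{proof}
Cut off the convolution kernels smoothly at distance $1$, and write $\Ls=A_0+A_\infty$ and $\nabla I_s=B_0+B_\infty$. The kernels of $A_\infty$ and $B_\infty$ are smooth. Together with their derivatives, they are $O(\jp z^{-n-s})$ and $O(\jp z^{s-n-1})$ respectively. So the three terms of $\Ls X\cdot\nabla I_s$ which contain $A_\infty$ or $B_\infty$ are mild. The term $A_0X\cdot B_0$ is a pseudodifferential operator with compactly supported kernel. By the composition formula, its symbol for $|\xi|\ge1$ is
\[
iX\cdot\xi+s\sum_{i,j}\partial_iX_j\,\frac{\xi_i\xi_j}{|\xi|^2}
\]
modulo a symbol of order $-1$. The latter has a kernel which is $O(|x-y|^{\frac12-n})$. Finally, the long range part of $\partial_iX_jR_{ij}$ is mild.
\end{proof}

\begin{remark}\label{rem:inner}{\rm
Let $u$ have finite energy, let $\phi_\lambda$ be the flow of $X$, and put $P_\lambda f:=(\Ls((I_sf)\circ\phi_\lambda))\circ\phi_{-\lambda}$. For $f\in C_c^\infty$ we have $\frac d{d\lambda}P_\lambda f=(C_X((P_\lambda f)\circ\phi_\lambda))\circ\phi_{-\lambda}$. As $C_X$ is bounded on $L^p$, Gronwall's inequality extends this to all $f\in L^p$. Since $\mathcal E_{s,p}(u\circ\phi_\lambda)=\int|P_\lambda f|^p\det D\phi_{-\lambda}$, equation \eqref{eq:inner} says that the derivative of this function vanishes at $\lambda=0$.}
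\end{remark}

\subsection{Limits of energy measures}

\begin{proposition}\label{pr:limit}
Let $u_i\in\cH$ satisfy \eqref{eq:inner} in $D$. Suppose that their energy measures satisfy $\mu_i(B_R)\le CR^\beta$ for $R\ge1$ and converge vaguely to $\mu$. If $M_r$ is formed with $\mu$, then $\sup_{r>0}M_r(x)<\infty$ for $\mu$-a.e.\ $x\in D$.
\end{proposition}

\begin{proof}
After passing to a subsequence, $f_i\rightharpoonup f$ and $W_i\rightharpoonup W$ locally, and the tensors \eqref{eq:T} converge vaguely to a symmetric matrix measure $T$. We have $|f|^pdx\le\mu$ and $|W|^{p'}dx\le\mu$. By \eqref{eq:mild}, the triple $(T,W,f)$ satisfies \eqref{eq:divT}.

Let $P$ be any orthogonal projection of rank $m$, let $R_P=\sum P_{jk}R_{jk}$, and let $0\le\chi\in C_c^\infty$. Then
\[
\int\chi^pW_i\cdot R_Pf_i=\int|\chi f_i|^{p-2}\chi f_i\cdot R_P(\chi f_i)+\int W_i\cdot\chi^{p-1}[\chi,R_P]f_i .
\]
By \eqref{eq:nu} and rotation invariance, the first term is at most $\nu\int\chi^pd\mu_i$. The operator in the second term is mild. So this term converges to $\int\chi^pW\cdot R_Pf-\int\chi^{p-1}W\cdot R_P(\chi f)$, which is at most $C\int\chi^ph$ with
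\[
h:=|W|^{p'}+|f|^p+\sum_{j,k}|R_{jk}f|^p\in L^1_{loc}.
\]
Hence, as measures,
\begin{equation}\label{eq:positive}
P:T\ge(m-sp\,\nu)\,\mu-Ch\,dx\qquad\text{for all such }P .
\end{equation}

Since $\beta<n$, the claim holds at Lebesgue-a.e.\ point. It remains to consider the singular part of $\mu$. At almost every point $x\in D$ for this part, the differentiation theorem provides a symmetric matrix $\tau$ with
\begin{equation}\label{eq:Lebesgue}
|T-\tau\mu|(B_r(x))+\int_{B_r(x)}h=o\big(\mu(B_r(x))\big)\qquad\text{as }r\to0 .
\end{equation}
By \eqref{eq:positive}, $P:\tau>0$ for every $P$. So the kernel of $\tau$ has dimension less than $m$, and $\tau$ has rank at least $n-m+1$.

Suppose that $M_r(x)\to\infty$. Choose record radii $\rho\to0$, put $c_\rho:=\rho^\beta M_\rho(x)$, and rescale:
\[
\mu_\rho:=\frac{\mu(x+\rho\,\cdot)}{c_\rho},\quad T_\rho:=\frac{T(x+\rho\,\cdot)}{c_\rho},\quad f_\rho:=\Big(\frac{\rho^n}{c_\rho}\Big)^{\frac1p}f(x+\rho\,\cdot),\quad W_\rho:=\Big(\frac{\rho^n}{c_\rho}\Big)^{\frac1{p'}}W(x+\rho\,\cdot).
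\]
These satisfy \eqref{eq:divT} on sets exhausting $\R^n$. We have $\mu_\rho(B_1)\ge\frac12$, and $\mu_\rho(B_R)\le R^\beta$ for $R\ge1$. A subsequence of $\mu_\rho$ converges to a measure $\tilde\mu\ne0$ with $\tilde\mu(B_R)\le R^\beta$ for $R\ge1$. By \eqref{eq:Lebesgue}, $T_\rho\to\tau\tilde\mu$, while $f_\rho\to0$ in $L^p_{loc}$ and $W_\rho\to0$ in $L^{p'}_{loc}$. Thus \eqref{eq:mild} gives $\dv(\tau\tilde\mu)=0$. This means that $\tilde\mu$ is invariant under translations along the range of $\tau$. Hence $\tilde\mu(B_R)\ge cR^{n-m+1}$ for large $R$, which contradicts $\beta<n-m+1$.
\end{proof}

\subsection{Uniform estimates}
We may assume $\mu\ne0$. For a dyadic cube $Q$ with side length $\ell(Q)$ put
\[
M(Q):=\sup\{\ell(Q')^{-\beta}\mu(3Q'):\ Q'\supseteq Q\text{ dyadic}\}.
\]
This is comparable to $M_{\ell(Q)}(x)$ for every $x\in3Q$. If $Q'$ is a child of $Q$, then $M(Q)\le M(Q')\le2^\beta M(Q)$. For $x\in Q$, let $Q^k(x)$ be the cube containing $x$ which lies $k$ generations below $Q$. Define
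\[
Y_k(x):=\log_2\frac{M(Q^k(x))}{M(Q)}\in[0,\beta k],\qquad H_k(Q):=\int_QY_k\,d\mu .
\]
In the next two lemmas, $u\in\cH$ is any solution of \eqref{eq:inner} in $D$, and $Q$ is any dyadic cube with $3Q\subset D$.

\begin{lemma}\label{la:step}
For every $\eta>0$ there is $K\in\N$, independent of $u$ and $Q$, such that $H_k(Q)\le\eta^2k\,\ell(Q)^\beta M(Q)$ for some $k=k(Q)\in\{1,\dots,K\}$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_i$ and cubes for which the inequality fails for all $k\le i$. We translate, dilate and normalize so that the cube is $Q=[0,1)^n$ and $M(Q)=1$. Then $\mu_i(B_R)\le CR^\beta$ for $R\ge1$, and a subsequence converges to some $\mu$. Form $M_r$ with this limit.

Fix $k$, and let $Q'$ be a cube $k$ generations below $Q$. The upper limit of the numbers $M(Q')$ belonging to $u_i$ is at most $C(1+M_{2^{-k}}(x))$, for every $x\in\overline{Q'}$. Also $\limsup_i\mu_i(Q')\le\mu(\overline{Q'})$. Summing over $Q'$, we obtain
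\[
\eta^2\le2^n\int_{\overline Q}\frac1k\log_2\big(C+CM_{2^{-k}}(x)\big)\,d\mu(x)\qquad\text{for every }k .
\]
The integrand is bounded independently of $k$. By Proposition \ref{pr:limit}, it tends to $0$ almost everywhere as $k\to\infty$. This is a contradiction.
\end{proof}

\begin{lemma}\label{la:entropy}
With the same $K$ we have $H_K(Q)\le C\eta K\mu(3Q)$, where $C$ is independent of $\eta$.
\end{lemma}

\begin{proof}
Call a cube $Q'\subseteq Q$ heavy if $\mu(Q')\ge\eta\,\ell(Q')^\beta M(Q')$, and light otherwise. Let $k'(Q')=k(Q')$ for heavy cubes and $k'(Q')=1$ for light ones. We select cubes as follows. First select $Q$. Whenever a selected cube $Q'$ lies fewer than $K$ generations below $Q$, call it active and select all its descendants $k'(Q')$ generations further down. The process ends between $K$ and $2K$ generations below $Q$. As $M$ increases along descendants,
\[
H_K(Q)\le\sum_{Q'\text{ active}}H_{k'(Q')}(Q').
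\]
A heavy cube contributes at most $\eta\,k(Q')\mu(Q')$, by Lemma \ref{la:step}. These contributions add up to at most $2\eta K\mu(Q)$.

A light cube contributes only if $M$ increases on one of its children. In that case $\ell(Q')^\beta M(Q')\le2^\beta\mu(3Q')$, and the contribution is at most $\beta\mu(Q')\le\beta2^\beta\eta\,\mu(3Q')$. In each of the $K$ generations, these terms add up to at most $\beta2^\beta3^n\eta\,\mu(3Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:average}]
Let $t:=1/(\beta K)$. Since $2^y\le1+y$ on $[0,1]$, Lemma \ref{la:entropy} gives
\[
\int_QM(Q^K(x))^t\,d\mu\le M(Q)^t\big(\mu(Q)+tH_K(Q)\big)\le M(Q)^t\big(\mu(Q)+C\eta\,\mu(3Q)\big).
\]
Let $Q_j(x)$ be the dyadic cube of side $2^{-jK}$ containing $x$. Put $\rho_j:=3+4\sqrt n\,2^{-jK}$ and
\[
S_j:=\int_{B_{\rho_j}}M(Q_j(x))^t\,d\mu(x),\qquad j\ge j_0,
\]
where $j_0$ is the least index with $\rho_{j_0}\le4$. If a cube $Q$ of side $2^{-jK}$ meets $B_{\rho_{j+1}}$, then $3Q\subset B_{\rho_j}$. We sum over these cubes. Since $M$ is comparable on neighbouring cubes and $t\le1/\beta$, we get $S_{j+1}\le(1+C_1\eta)S_j$, with $C_1$ independent of $\eta$. Now fix $\eta$ such that $1+C_1\eta\le2^{\sigma/(2\beta)}$. As $S_{j_0}\le C$, it follows that $S_j\le C(2^{-jK})^{-t\sigma/2}$. Hence $\int_{B_3}M_r^t\,d\mu\le Cr^{-t\sigma/2}$ for all $r\le1$. Multiplying by $r^{t\sigma}$ completes the proof.
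\end{proof}

\section{Lower Order Estimates}\label{s:lower}

\subsection{Proof of Lemma \ref{la:chain}}
The lemma is a nonlinear relative of the pointwise commutator estimates in \cite{DS14}. We use Meyer's telescoping series \cite{Mey81}. Let $\phi\in C_c^\infty(B_1)$ have integral $1$ and vanishing moments of orders $1,\dots,\lceil s\rceil$. Put $F:=\Ls U$, $U_j:=2^{jn}\phi(2^j\cdot)*U$ and $V_j:=U_{j+1}-U_j$, for $j\in\Z$. Then
\[
G(U_{j+1})-G(U_j)=G_jV_j,\qquad G_j:=\int_0^1DG(U_j+\lambda V_j)\,d\lambda .
\]
It suffices to prove that, at a.e.\ point,
\begin{equation}\label{eq:series}
\sum_{j\in\Z}\big|\Ls(G_jV_j)-DG(U)\Ls V_j\big|\lesssim(U^\#)^{1/q'}\cM_qF .
\end{equation}
Indeed, the series without absolute values then converges in $L^p$. Its sum is $\Ls G(U)-DG(U)F$, because $\sum\Ls V_j=F$ in $L^p$ and $\sum\Ls(G_jV_j)=\Ls G(U)$ in the sense of distributions.

Let the point be the origin, and assume that it is a Lebesgue point of $U$ with $0<\cM_qF(0)<\infty$. Put $\kappa:=U^\#(0)\lesssim1$. A dilation leaves $\kappa$ unchanged, and both sides of \eqref{eq:series} scale in the same way. After a dilation by a power of $2$, we may thus assume that $\cM_qF(0)$ is comparable to $\kappa$. With $\vartheta:=\frac12\min\{s,1\}$ let
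\[
a_j:=\kappa\min\{1,2^{-js}\},\qquad b_j:=\kappa\min\{1,2^{-j\vartheta}\}\ge a_j .
\]
The function $V_j$ is the convolution of $U$ with a compactly supported kernel of mean zero. It is also $2^{-js}$ times the convolution of $F$ with $2^{jn}\zeta(2^j\cdot)$, where $\zeta$ and its derivatives are $O(\jp z^{-n-1})$ by the moment conditions. These two representations give, for $l\ge0$ and $R\ge2^{-j}$,
\[
2^{-jl}\sup_{B_{2^{1-j}}}|\nabla^lV_j|\lesssim a_j,\qquad\Big(\fint_{B_R}|V_j|^q\Big)^{1/q}\lesssim a_j .
\]
For $l\ge1$ we have $\nabla^lU_j=\sum_{i<j}\nabla^lV_i$, so $2^{-jl}|\nabla^lU_j|\lesssim b_j$ on $B_{2^{1-j}}$. For $R=2^{-i}\ge2^{-j}$ we write $U_j=U_i+\sum_{i\le k<j}V_k$ and find
\[
\fint_{B_R}|G_j-G_j(0)|\lesssim(1+j-i)\,b_i\lesssim(2^jR)^sb_j .
\]
Let $g_j:=(G_j-G_j(0))V_j$. Since $G_j$ is bounded, the Leibniz rule and H\"older's inequality yield
\[
2^{-jl}\sup_{B_{2^{1-j}}}|\nabla^lg_j|\lesssim a_jb_j,\qquad\fint_{B_R}|g_j|\lesssim a_j\big((2^jR)^sb_j\big)^{1/q'}\quad\text{for }R\ge2^{-j}.
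\]
Every smooth bounded function $g$ satisfies, for some $l_0=l_0(n,s)$,
\[
|\Ls g(0)|\lesssim r^{-s}\sum_{l\le l_0}r^l\sup_{B_{2r}}|\nabla^lg|+\int_{|y|>r}\frac{|g(y)|}{|y|^{n+s}}\,dy .
\]
Taking $r=2^{-j}$, we get $|\Ls g_j(0)|\lesssim2^{js}a_jb_j^{1/q'}$ and $|\Ls V_j(0)|\lesssim2^{js}a_j$. Moreover,
\[
|G_j(0)-DG(U(0))|\lesssim\sum_{i\ge j}a_i\lesssim(1+|j|)\,b_j .
\]
The $j$-th term in \eqref{eq:series} equals $|\Ls g_j(0)+(G_j(0)-DG(U(0)))\Ls V_j(0)|$. So the sum is at most
\[
C\kappa^{1+1/q'}\sum_{j\in\Z}(1+|j|)\min\{2^{js},2^{-j\vartheta/q'}\}\lesssim\kappa^{1/q'}\cM_qF(0).
\]
This proves \eqref{eq:series}.\qed

\subsection{Proof of Lemma \ref{la:B}}
Decompose $W=\sum_{i\ge0}W_i$ and $f=\sum_{j\ge0}f_j$. Put $e_j:=\|f_j\|_\infty$ for $j\ge1$, and $e_0:=\|f_0\|_\infty+\|f_0\|_{L^p(\X)}$. We distinguish three types of interaction.

If $i\ge j+4$, then $\cB(W_i,f_j)$ has frequency about $2^i$ and size at most $C2^{is}2^{j(1-s)}\|W_i\|_\infty e_j$.

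The sum of the terms with $i\le j-4$ has frequency about $2^j$ and size at most $C2^j\|W\|_\infty e_j$.

If $|i-j|\le3$, then the part of $\cB(W_i,f_j)$ at frequency $2^l$ has size at most $C2^{2l-j}\|W\|_\infty e_j$, and it vanishes unless $l\le j+C$. For $l\ge j-10$ this follows by estimating each term of $\cB$ separately. For smaller $l$, let $\eta$ be the frequency of $f$ and $\zeta$ that of the output. The symbol of $\cB$ is
\[
i\eta\Big(\frac{|\eta-\zeta|^s}{|\eta|^s}-1+s\,\frac{\zeta\cdot\eta}{|\eta|^2}\Big),
\]
which vanishes to second order at $\zeta=0$. After localization, it is $2^{2l-j}$ times a function of $(2^{-l}\zeta,2^{-j}\eta)$ from a bounded subset of $C_c^\infty$. This gives the claimed size.

Altogether, the $l$-th Littlewood--Paley piece of $\cB(W,f)$ is bounded by
\[
C2^{l(s-a)}\|W\|_{(a)}\sum_j2^{j(1-s)}e_j+C\|W\|_\infty\sum_{j\ge l-C}2^{2l-j}e_j .
\]
The first sum is at most $C[f]_{-\delta}$, since $\delta<s-1$. The second is at most $C2^{l(1+2\delta-a)}[f]_{a-2\delta}$, since $1+a-2\delta>0$. As $1+2\delta\le s$, the lemma follows.\qed

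\section{The Constant \texorpdfstring{$\nu$}{nu}}

Let $P$ be the projection onto the first $m$ coordinates, and let $R_P=\sum_{i\le m}R_{ii}$.

\begin{proposition}\label{pr:nu}
We have $\nu\le\frac12\max\{p,p'\}$. If $m<n$, then $\nu>1$ for $p\ne2$, and $\nu>\frac65$ for $p\ge6$.
\end{proposition}

\begin{proof}
We may assume $m<n$. The norm of $R_P$ on scalar $L^p$ is at most $\frac12\max\{p,p'\}$; see \cite{BO12}, where it is identified with Choi's constant. By the Marcinkiewicz--Zygmund theorem, the norm is the same for $\R^k$-valued functions. This gives the upper bound.

Let $h$ be a real trigonometric polynomial, let $0\ne\chi\in C_c^\infty(\R^n)$, and denote means over a period by a bar. Consider $h_\eps(x):=h(x_1/\eps)e^{ix_n}\chi(\eps x)$. As $\eps\to0$, the symbol of $R_P$ tends to $1$ on the nonconstant modes of $h$, while it vanishes on the constant mode. Hence $R_Ph_\eps=h_\eps-\overline h\,e^{ix_n}\chi(\eps x)+o(\|h_\eps\|_p)$ in $L^p$, and
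\[
\nu\ge1-\frac{\overline{|h|^{p-2}h}\ \cdot\ \overline h}{\overline{|h|^p}}.
\]
By density, we may take $h=1$ on a proportion $\lambda$ of the period and $h=-\frac12$ elsewhere. This gives
\[
\nu\ge1+\frac{\big(\lambda-(1-\lambda)2^{1-p}\big)\big(\frac{1-\lambda}2-\lambda\big)}{\lambda+(1-\lambda)2^{-p}} .
\]
For $p\ne2$, choose $\lambda/(1-\lambda)$ strictly between $2^{1-p}$ and $\frac12$. For $p\ge6$, choose $\lambda=\frac1{10}$.
\end{proof}

\begin{proposition}\label{pr:cone}
If $sp\,\nu>m$, there are finitely many $\Psi_j\in C_c^\infty(\R^n,\R^k)$ and $c_j>0$ such that the matrices $\mathsf T(\Psi_j)$ span the symmetric matrices and $P\sum_jc_j\mathsf T(\Psi_j)=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:nu} and density in $L^{p'}$, there is $\Psi\in C_c^\infty$ such that $\mathsf T:=\mathsf T(\Psi)$ satisfies $P:\mathsf T<0$. On the other hand, $\tr\mathsf T=(n-sp)\|\Psi\|_{p'}^{p'}>0$. So both the trace and the traceless part of $\mathsf T$ are nonzero. Since $O(n)$ acts irreducibly on the traceless symmetric matrices, the matrices $O\mathsf TO^T=\mathsf T(\Psi\circ O^T)$ span all symmetric matrices. The convex cone which they generate therefore has interior points.

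We claim that the subspace $V:=\{S\text{ symmetric}:PS=0\}$ meets this interior. Otherwise there is a symmetric $A\ne0$, orthogonal to $V$, with $A:O\mathsf TO^T\ge0$ for all $O$. This function of $O$ is not identically zero, so averaging over $O(n)$ gives $\tr A>0$. Since $(I-P)A(I-P)=0$, averaging over $O(m)\times O(n-m)$ gives $(\tr A)\,P:\mathsf T\ge0$, a contradiction.

An interior point of the cone is interior to the cone generated by finitely many of the matrices $O\mathsf TO^T$. It is then a combination of these with positive coefficients.
\end{proof}

\end{document}
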